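\documentclass[preprint,aps,prd,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Exact helicity sum rule and the threshold for baryogenesis from Riemann coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helical magnetic fields created in the early Universe can be converted into baryon number by the chiral anomaly. A dimension 6 coupling of the gauge field to the Riemann tensor, suppressed by a scale $M\sim10^{17}$~GeV, has been proposed as their origin. Existing calculations use approximate mode functions or numerical solutions for one inflation model. In this work, we obtain results that hold to all orders in the coupling. We show that the helicity modes in the radiation era obey $\int d\ln k\,\ln|A_+/A_-|^2=-8\pi H_I^2/M^2$, where $H_I$ is the initial Hubble rate, for any inflaton potential, reheating history and Ohmic conductivity. We bound the Chern-Simons number from above for general histories, and from below for histories with a single exit from inflation. For a smooth exit without conductivity, and at a given conversion efficiency, the bounds locate the coupling that produces the observed asymmetry: $0.89<M/H_I<1.21$ for complete conversion, and $0.58<M/H_I<0.80$ for an efficiency of $10^{-4}$. The proposed value of $M$ falls short by at least six orders of magnitude.
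\end{abstract}

\maketitle

\section{Introduction}

The excess of matter over antimatter is one of the few relics of the very early Universe that has been measured precisely. In terms of the net baryon density $n_B$ and the entropy density $s$, the Baryon Asymmetry of the Universe (BAU) is~\cite{Planck}
\begin{equation}\label{eq:obs}
\eta_B=\frac{n_B}{s}\simeq 8.7\times10^{-11}.
\end{equation}
The magnetic fields inferred in cosmic voids~\cite{Neronov} may be another such relic. The two are connected if the fields are helical, since a change in hypermagnetic helicity changes baryon number~\cite{GS,FujitaKamada,KamadaLong}.

Kushwaha and Shankaranarayanan proposed an economical source of helicity: a parity-odd coupling of the gauge field to the Riemann tensor, suppressed by a scale $M$~\cite{KS1}. In Ref.~\cite{KS2}, they matched approximate modes at horizon crossing, discarded one helicity, and obtained
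\begin{equation}\label{eq:KS}
\eta_B\approx10^{-2}\left(\frac{M}{M_{\rm P}}\right)^3\left(\frac{\Lambda}{T_{\rm RH}}\right)^3,
\end{equation}
where $\Lambda$ is the largest momentum retained and $T_{\rm RH}$ is the reheating temperature. They concluded that the mechanism is insensitive to the dynamics of inflation and reheating, and that it works for $M\sim10^{17}$~GeV. Bamba et al.\ extended the matching calculation to Ricci and Gauss-Bonnet couplings~\cite{Bamba}. Cado et al.\ treated the coupling $RF\tilde F$ numerically in $R^2$-Higgs inflation, including plasma effects, and found that a much lower scale is needed in that model~\cite{Cado}. Exact modes are known for special time dependences of a parity-odd coupling~\cite{AnberSorbo,Durrer,Shtanov}.

This leaves two questions open. Is any property of the helical field strictly independent of the cosmic history? And for which $M$ is enough helicity produced? Equation~\eqref{eq:KS} cannot settle the second, because it grows as the interaction is switched off.

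In this work, we answer both without approximating the modes. First, we derive a sum rule for the ratio of the two helicity spectra. It holds at every time and for arbitrary Ohmic conductivity, and it makes the insensitivity anticipated in Ref.~\cite{KS2} an exact statement. Second, we bound the Chern-Simons number from both sides by integrals of the curvature. Third, we use the bounds to replace Eq.~\eqref{eq:KS} and to locate the threshold for baryogenesis.

Our tools come from one-dimensional scattering theory. Trace formulas for asymptotic scattering data are classical~\cite{ZF}, and are known for potentials that depend linearly on momentum~\cite{LSS}. Ageeva and Stepanov recently used the Korteweg-de Vries trace formulas to bound graviton production~\cite{AS}. Visser and Boonserm bounded Bogoliubov coefficients by the variation of the background~\cite{Visser}. To our knowledge, the finite-time sum rule with conductivity, the two-sided bound on the net helicity, and the resulting threshold are new.

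Section~\ref{sec:cond} relates helicity to baryon number. Section~\ref{sec:model} introduces the model and states the sum rules and bounds. Section~\ref{sec:bau} applies them to the BAU, and Sec.~\ref{sec:conc} discusses the implications. The proofs are in the Appendices.

We use the metric $ds^2=a^2(\eta)(d\eta^2-d\mathbf{x}^2)$ and natural Heaviside-Lorentz units. A prime denotes $d/d\eta$, a bar denotes complex conjugation, and $M_{\rm P}=2.435\times10^{18}$~GeV.

\section{Conditions on baryogenesis from helical fields}
\label{sec:cond}

Above the electroweak scale, the Abelian field that enters the baryon anomaly is hypercharge, and we identify $F_{\mu\nu}$ with it:
\begin{equation}\label{eq:anomaly}
\nabla_\mu J_B^\mu=\frac{3}{32\pi^2}\left(g_2^2\,W^a_{\mu\nu}\tilde W^{a\mu\nu}-g_Y^2\,F_{\mu\nu}\tilde F^{\mu\nu}\right).
\end{equation}
Up to a sign, the spatial average of $a^4F\tilde F$ is twice the conformal time derivative of the comoving helicity density $\N=\langle\epsilon_{ijk}A_i\partial_jA_k\rangle$. The modes with comoving momentum below $\Lambda$ contribute
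\begin{equation}\label{eq:NL}
\N_\Lambda(\eta)=\frac{1}{2\pi^2}\int_0^\Lambda dk\,k^3\left(|A_+|^2-|A_-|^2\right).
\end{equation}
This is the Chern-Simons number density $a^4n_{CS}$ of Ref.~\cite{KS2}. The asymmetry released when the helicity is converted is therefore
\begin{equation}\label{eq:etaB}
|\eta_B|=\chi\,\frac{3g_Y^2}{16\pi^2}\,\frac{|\N|}{a^3s}.
\end{equation}
The efficiency $\chi$ accounts for Ohmic losses, cancellation against the fermion asymmetry, and sphaleron washout~\cite{KamadaLong,Domcke}. Its value is still debated~\cite{Hamada}, so we keep it as a parameter and assume only $\chi\le1$. We take $g_Y^2=0.2$, appropriate to high scales. The coefficient $e^2/4\pi^2$ used in Ref.~\cite{KS2} then corresponds to $\chi\simeq0.6$. The sign of $\eta_B$ reverses with the sign of the coupling, and we discuss only its magnitude.

Let $a_e$ and $H_e$ refer to the end of inflation. Suppose that the mean equation of state until reheating is $w\le1/3$, so that $\rho a^4\ge3M_{\rm P}^2H_e^2a_e^4$ at reheating. With $g_*=106.75$, this gives $a^3s\ge7.40\,a_e^3(M_{\rm P}H_e)^{3/2}$, and hence
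\begin{equation}\label{eq:conv}
|\eta_B|\le1.35\times10^{-10}\,\chi\left(\frac{H_e}{10^{14}\,{\rm GeV}}\right)^{3/2}\frac{|\N|}{(a_eH_e)^3}.
\end{equation}
Equality holds for instantaneous reheating. Thus, even in the most favorable case, baryogenesis needs about one unit of helicity per Hubble volume.

\section{The model and exact properties of the helical fields}
\label{sec:model}

The gauge field action is~\cite{KS1,KS2}
\begin{equation}\label{eq:action}
S=-\int d^4x\sqrt{-g}\left[\frac14F_{\mu\nu}F^{\mu\nu}+\frac{1}{M^2}R_{\rho\sigma}{}^{\alpha\beta}F_{\alpha\beta}\tilde F^{\rho\sigma}\right].
\end{equation}
The Weyl tensor vanishes in a Friedmann background. Using $F^{\mu\alpha}\tilde F^{\nu}{}_{\alpha}=\frac14g^{\mu\nu}F\tilde F$, we get
\begin{equation}
R_{\rho\sigma}{}^{\alpha\beta}F_{\alpha\beta}\tilde F^{\rho\sigma}
=2R_{\mu\nu}F^{\mu\alpha}\tilde F^{\nu}{}_{\alpha}-\frac R3F\tilde F=\frac R6F\tilde F.
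\end{equation}
The operators of Refs.~\cite{KS2} and~\cite{Cado} therefore act in the same way on this background. In the Coulomb gauge, the modes of helicity $h=\pm$ satisfy
\begin{equation}\label{eq:mode}
A_h''+\sigma A_h'+\left(k^2-hkq\right)A_h=0,\qquad
q=\theta',\qquad
\theta=\frac{4}{M^2}\frac{a''}{a^3}=\frac{2(1-3w)H^2}{M^2}.
\end{equation}
For $\sigma=0$, this is the mode equation of Ref.~\cite{KS2}. We have added a comoving conductivity $\sigma(\eta)\ge0$, which can represent the plasma or an Ohmic model of the Schwinger current~\cite{Schwinger}. Since $\theta$ and $\sigma$ are arbitrary functions, they may include the homogeneous backreaction of the field. Fluid motion and thermal noise are not included.

We assume that $q$, $\sigma$ and their first derivatives are integrable on $(-\infty,\eta]$, and impose the Bunch-Davies condition $A_h\to e^{-ik\eta}/\sqrt{2k}$. If inflation has a beginning, $\theta$ is continued smoothly to a constant before it. We write $\theta(-\infty)=8H_I^2/M^2$, so that $H_I$ is the initial Hubble rate up to slow-roll corrections. The net change and the total variation of $\theta$ are
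\begin{equation}
\Delta\theta=\int_{-\infty}^\eta q\,d\eta_1,\qquad
V=\int_{-\infty}^\eta|q|\,d\eta_1=\frac{2}{3M^2}\int|dR|.
\end{equation}
In the radiation era, $\Delta\theta=-8H_I^2/M^2$. If the curvature relaxes monotonically, then also $V=8H_I^2/M^2$.

\subsection{The helicity sum rule}

In Appendix~\ref{app:sum} we prove that, at every time $\eta$,
\begin{equation}\label{eq:sum}
\int_0^\infty\frac{dk}{k}\,\ln\frac{|A_+(k,\eta)|^2}{|A_-(k,\eta)|^2}=\pi\,\Delta\theta .
\end{equation}
Several features of this result deserve comment.

First, it is exact in $1/M^2$. In the radiation era the right-hand side is $-8\pi H_I^2/M^2$, whatever happened during inflation and reheating. The Riemann coupling therefore always leaves a helical spectrum.

Second, the conductivity drops out. It damps the modes and can move the asymmetry to strongly damped momenta, but it cannot change the integral.

Third, $\Delta\theta/2$ is the angle by which the polarization of a high-frequency wave rotates~\cite{CFJ}. Equation~\eqref{eq:sum} is a dispersion relation between this angle and the unequal amplification of the two helicities.

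Fourth, the proof does not use the form of $\theta$, so it applies to axion inflation and to the couplings of Ref.~\cite{Bamba}. If parity-even operators add a permittivity $\varepsilon(\eta)>0$ and a permeability $\mu(\eta)>0$, the right-hand side becomes $\pi\int\sqrt{\mu/\varepsilon}\,d\theta$.

\subsection{Bounds on each mode}

Under the same assumptions, for all $k$ and $\eta$ (Appendix~\ref{app:bounds}),
\begin{equation}\label{eq:point}
2k|A_h|^2\le e^V,\qquad
2k\,\Big||A_+|^2-|A_-|^2\Big|\le D(V)\equiv\min\left\{e^V,\;4(e^V-1)\right\}.
\end{equation}
The first inequality cannot be improved. For $\sigma=0$ we also have $2k|A_h|^2\ge e^{-V}$, so that
\begin{equation}\label{eq:frac}
\frac{\big||A_+|^2-|A_-|^2\big|}{|A_+|^2+|A_-|^2}\le\tanh V.
\end{equation}

These bounds show where Eq.~\eqref{eq:KS} fails. For $H_I=10^{14}$~GeV and $M=10^{17}$~GeV, the fractional helicity generated during inflation is below $10^{-5}$ on every scale, so neither helicity can be discarded. Moreover, the matching in Refs.~\cite{KS1,KS2} drops $k^2$ against $kq$ from horizon crossing onward. In slow roll, with $\epsilon=-\dot H/H^2$, this is allowed only once $k/aH<16\epsilon H^2/M^2$.

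\subsection{Two-sided bound on the Chern-Simons number}

To count all the helicity produced, without a cutoff, we set $\sigma=0$ and take $\eta\to\infty$. We assume that $q$ and its first four derivatives are integrable on the real line. Let $n_\pm(k)$ be the final occupation numbers. Since $2k|A_h|^2$ oscillates about $1+2n_h$, the helicity of the produced quanta is
\begin{equation}\label{eq:N}
\N=\frac{1}{2\pi^2}\int_0^\infty dk\,k^2\,(n_+-n_-).
\end{equation}
With $\ell_\pm=\ln(1+n_\pm)$, the spectrum obeys (Appendix~\ref{app:trace})
\begin{subequations}\label{eq:trace}
\begin{align}
\int_0^\infty\frac{dk}{k}\,(\ell_+-\ell_-)&=\pi\left[\Delta\theta-2\arctan\frac{\Delta\theta}{2}\right],\label{eq:Ta}\\
\int_0^\infty dk\,(\ell_++\ell_-)&=\frac\pi4\int q^2\,d\eta,\label{eq:Tb}\\
\int_0^\infty dk\,k\,(\ell_+-\ell_-)&=\frac\pi8\int q^3\,d\eta,\label{eq:Tc}\\
\frac{1}{2\pi^2}\int_0^\infty dk\,k^2\,(\ell_++\ell_-)&=Q\equiv\frac{1}{32\pi}\int\left(q'^2+\frac54q^4\right)d\eta.\label{eq:Td}
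\end{align}
\end{subequations}
These are trace formulas of the type studied in Refs.~\cite{ZF,LSS}. None of them gives $\N$ directly, but together with bounds on single modes they confine it. For every such history, we prove in Appendix~\ref{app:bounds} that
\begin{equation}\label{eq:upper}
|\N|\le\frac{\sinh^2(V/2)}{2\ln\cosh(V/2)}\;Q.
\end{equation}
Suppose in addition that there is a \emph{single exit}: $q$ has one sign, and $|q|$ rises to a maximum $q_m$ and then falls. Then
\begin{equation}\label{eq:lower}
|\N|\ge\frac{q_m^3}{2\pi^2}\left[\frac14\,e^{\pi P/4-2}-\frac{35}{96}\right]-Q,\qquad
P=\frac{1}{q_m}\int q^2\,d\eta.
\end{equation}

For a fixed background, both $V$ and $P$ are proportional to $1/M^2$. At strong coupling, $|\N|$ therefore lies between two exponentials of $H_I^2/M^2$. At weak coupling, $n_\pm=O(M^{-4})$, while $\N$ is odd in $1/M^2$ because reversing the coupling exchanges the helicities. Its expansion thus starts no earlier than $M^{-6}$, in contrast with the factor $M^3$ in Eq.~\eqref{eq:KS}.

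\section{Baryon asymmetry and the threshold coupling}
\label{sec:bau}

\subsection{A necessary condition}

We first consider the modes used in Ref.~\cite{KS2}, namely those that left the Hubble radius during inflation. For these, $\Lambda\le a_eH_e$. Equations~\eqref{eq:NL} and~\eqref{eq:point} give $|\N_\Lambda|\le\Lambda^3D(V)/12\pi^2$ at all times. Substituting in Eq.~\eqref{eq:conv}, we obtain
\begin{equation}\label{eq:main}
|\eta_B|\le1.15\times10^{-12}\,\chi\left(\frac{H_e}{10^{14}\,{\rm GeV}}\right)^{3/2}D(V).
\end{equation}
This holds for any inflation model, any Ohmic conductivity, and any reheating with mean $w\le1/3$. It has the following consequences.

First, for $H_e\le10^{14}$~GeV, the observed asymmetry requires $D\ge75$, and so $V\ge4.3$. For monotonic curvature this means
\begin{equation}\label{eq:nec}
M\le1.4\,H_I.
\end{equation}

Second, for $H_I=10^{14}$~GeV and $M=10^{17}$~GeV, monotonic curvature gives $V=8\times10^{-6}$ and $|\eta_B|\le3.7\times10^{-17}$. This is more than six orders of magnitude below Eq.~\eqref{eq:obs}, even with complete conversion.

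Third, inflaton oscillations do not help when they are slow compared with $M$. For an inflaton of mass $m$, with $H_e\ll m\ll M$, they add about $16mH_e/\pi M^2\ll1$ to $V$. They also create sub-horizon quanta, for which Eq.~\eqref{eq:upper} gives $|\N|\lesssim(6/\pi)(m/M)^4(a_eH_e)^3$. Both estimates are to leading order in $H_e/m$ (Appendix~\ref{app:examples}).

\subsection{Locating the threshold}

To see that Eq.~\eqref{eq:nec} is close to the true threshold, consider the smooth passage from de Sitter expansion to radiation domination,
\begin{equation}\label{eq:bg}
H=\frac{H_I}{1+a^2},\qquad
\theta=\frac{V}{(1+a^2)^3},\qquad V=\frac{8H_I^2}{M^2},
\end{equation}
with $\sigma=0$. This history has a single exit, and all the required integrals are Beta functions (Appendix~\ref{app:examples}):
\begin{equation}\label{eq:values}
q_m=0.2829\,VH_I,\qquad P=0.6039\,V,\qquad
Q=\left(5.649\,V^2+1.127\,V^4\right)10^{-4}H_I^3.
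\end{equation}
At late times $\rho a^4=3M_{\rm P}^2H_I^2$, so Eq.~\eqref{eq:conv} is an equality with $(a_e,H_e)$ replaced by $(1,H_I)$. We take $H_I=4.7\times10^{13}$~GeV, the largest value allowed by the limit on tensor modes~\cite{BK}. The observed asymmetry then corresponds to $|\N|=2.0\,H_I^3/\chi$.

\begin{table}[h]
\caption{The coupling that gives the observed BAU in the background~\eqref{eq:bg}. Helicities are in units of $H_I^3$. The entries follow by substituting Eq.~\eqref{eq:values} in Eqs.~\eqref{eq:upper} and~\eqref{eq:lower}.}
\label{tab:window}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\chi$ & Required $|\N|$ & $V_1$ & Upper bound at $V_1$ & $V_2$ & Lower bound at $V_2$ & $M/H_I$\\
\hline
$1$ & $2.0$ & $5.5$ & $1.8$ & $10$ & $2.8$ & $0.89$--$1.21$\\
$10^{-2}$ & $2.0\times10^2$ & $8.9$ & $1.9\times10^2$ & $16$ & $3.0\times10^2$ & $0.70$--$0.95$\\
$10^{-4}$ & $2.0\times10^4$ & $12.5$ & $1.8\times10^4$ & $23$ & $2.5\times10^4$ & $0.58$--$0.80$
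\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:window} lists the bounds. The upper bound increases with $V$, and so does the lower bound for $V\ge10$. Hence too little helicity is produced for all $V\le V_1$, and too much for all $V\ge V_2$. Since $\N$ is continuous in $V$, \emph{the observed value is attained inside the listed interval and nowhere outside it}.

For each efficiency, this fixes $M$ to about $\pm16\%$ without solving the mode equation. Lowering the efficiency by four orders of magnitude moves the interval by only a factor of $1.5$. For comparison, $H_I=10^{14}$~GeV and $M=10^{17}$~GeV give $|\eta_B|\le5\times10^{-24}$ in the same background.

\section{Conclusions and Discussions}
\label{sec:conc}

We have studied the helical fields generated by the Riemann coupling to all orders in $1/M^2$. The sum rule~\eqref{eq:sum} confirms one idea of Ref.~\cite{KS2} in exact form: the coupling always polarizes the field, and the integrated polarization depends only on the initial and final curvature. The baryon asymmetry, however, is controlled by the bounds~\eqref{eq:upper}--\eqref{eq:main}. They exclude Eq.~\eqref{eq:KS} at the proposed parameters and place the threshold at $M\approx H_I$.

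This agrees in order of magnitude with the numerical result of Ref.~\cite{Cado}. The scale found there without the Schwinger effect corresponds to $M\simeq1.8\times10^{13}$~GeV in our normalization, which is comparable to the Hubble rate of that model. Equation~\eqref{eq:main} shows that such a low scale is not peculiar to $R^2$-Higgs inflation. It also implies that operators of higher order in $R/M^2$ are not automatically negligible where the mechanism works.

The same bounds limit magnetogenesis. Under linear evolution, Eq.~\eqref{eq:point} gives $d\langle B^2\rangle/d\ln k\le(k/a)^4e^V/2\pi^2$. At $k/a=1\,{\rm Mpc}^{-1}$ today, this is $B\le5\times10^{-58}e^{V/2}$~G. The value $10^{-15}$~G quoted in Ref.~\cite{KS2} would need $V>190$. This extends the slow-roll conclusion of Ref.~\cite{Durrer} to general histories.

Our results have three limitations. First, we have not computed $\chi$. Helicity produced near the Hubble scale diffuses away before the electroweak crossover unless a turbulent inverse cascade sets in~\cite{Domcke}. Thus $\chi$ depends on the coupling and may be far below the values in Table~\ref{tab:window}. This only strengthens the necessary condition, but the sufficiency statement is conditional on $\chi$. Second, Eqs.~\eqref{eq:upper} and~\eqref{eq:lower} assume that the conductivity is negligible during production, and the Schwinger current is expected to lower the required $M$~\cite{Cado}. Equations~\eqref{eq:sum}, \eqref{eq:point} and~\eqref{eq:main} do not need this assumption. Third, a stiff era after inflation changes the entropy in Eq.~\eqref{eq:conv}, although the results of Sec.~\ref{sec:model} still hold.

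Finally, Eq.~\eqref{eq:sum} applies to any mode calculation with a homogeneous background and an Ohmic current. It can therefore serve as an exact test of such calculations in axion inflation, including those with strong backreaction.

\appendix

\section{Proof of the helicity sum rule}
\label{app:sum}

We combine the two helicities in one variable $\kappa=hk$ and consider
\begin{equation}\label{eq:kappa}
A''+\sigma A'+(\kappa^2-\kappa q)A=0,\qquad A\to e^{-i\kappa\eta}\quad(\eta\to-\infty).
\end{equation}
Let $f=e^{i\kappa\eta}A$. For $\kappa=k$ the solution is $\sqrt{2k}\,A_+$. For $\kappa=-k$ it is $\sqrt{2k}\,\bar A_-$, because the equation is real. Hence
\begin{equation}\label{eq:fA}
2k|A_\pm(k,\eta)|^2=|f(\pm k,\eta)|^2.
\end{equation}
Write $A=e^{-i\kappa\eta}(\alpha+\beta)$ and $A'=-i\kappa e^{-i\kappa\eta}(\alpha-\beta)$, and set $z=(\sigma+iq)/2$. Equation~\eqref{eq:kappa} becomes
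\begin{equation}\label{eq:ZS}
\alpha'=z\beta-\bar z\alpha,\qquad
\beta'=2i\kappa\beta-(z\beta-\bar z\alpha),
\end{equation}
with $(\alpha,\beta)\to(1,0)$ in the past and $f=\alpha+\beta$. We need four properties of this system for ${\rm Im}\,\kappa\ge0$.

\emph{Analyticity.} In integral form,
\begin{equation}
\alpha=1+\int_{-\infty}^\eta(z\beta-\bar z\alpha)\,d\eta_1,\qquad
\beta=-\int_{-\infty}^\eta e^{2i\kappa(\eta-\eta_1)}(z\beta-\bar z\alpha)\,d\eta_1.
\end{equation}
The exponential has modulus at most one, so the $j$th term of the iteration is bounded by $(2\int|z|)^j/j!$. The series converges uniformly in $\kappa$. Thus $\alpha$ and $\beta$ are analytic in the upper half-plane and continuous up to the real axis.

\emph{Absence of zeros.} Equation~\eqref{eq:ZS} implies
\begin{equation}\label{eq:norm}
\left(|\alpha|^2-|\beta|^2\right)'=-\sigma\left(|\alpha|^2-|\beta|^2\right)+4\,({\rm Im}\,\kappa)\,|\beta|^2.
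\end{equation}
Therefore $|\alpha|^2-|\beta|^2\ge e^{-\int\sigma}>0$, and the ratio $r=\beta/\alpha$ has $|r|<1$. It satisfies
\begin{equation}\label{eq:Ric}
r'=2i\kappa r+(\bar z-zr)(1+r),\qquad
\ln\alpha=\int_{-\infty}^\eta(zr-\bar z)\,d\eta_1.
\end{equation}
It follows that $L=\ln\alpha+\ln(1+r)$, with the principal branch in the last term, is an analytic logarithm of $f$ and is continuous up to the real axis.

\emph{Value at $\kappa=0$.} From Eq.~\eqref{eq:ZS}, $f'=2i\kappa\beta$. Hence $f(0,\eta)=1$ at all times. Since $L$ is continuous in $\eta$ and vanishes in the past, $L(0)=0$.

\emph{Limit at large $\kappa$.} Suppose that $\tilde r$ vanishes in the past, has $|\tilde r|\le1$, and solves the first of Eqs.~\eqref{eq:Ric} up to a residual $E(\eta)$. On the unit disk, $(\bar z-zr)(1+r)$ has Lipschitz constant at most $4|z|$. Gr\"onwall's inequality then gives
\begin{equation}\label{eq:Gron}
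|r-\tilde r|\le e^{4\int|z|}\int|E|\,d\eta_1.
\end{equation}
For $\tilde r=i\bar z/2\kappa$ we have $\int|E|=O(1/|\kappa|)$, because $z$ and $z'$ are integrable. Thus $r=O(1/|\kappa|)$, uniformly in time and in $\arg\kappa$, and
\begin{equation}
L\to L(\infty)=-\frac12\int_{-\infty}^\eta\sigma\,d\eta_1+\frac i2\Delta\theta.
\end{equation}

We now integrate $L(\kappa)/\kappa$ around the half-annulus $k_1<|\kappa|<k_2$, ${\rm Im}\,\kappa>0$. Cauchy's theorem gives
\begin{equation}\label{eq:Cauchy}
\int_{k_1}^{k_2}\frac{dk}{k}\left[L(k)-L(-k)\right]
=-i\int_0^\pi d\varphi\left[L(k_2e^{i\varphi})-L(k_1e^{i\varphi})\right].
\end{equation}
As $k_1\to0$ and $k_2\to\infty$, the right-hand side tends to $-i\pi[L(\infty)-L(0)]$. Taking twice the real part and using Eq.~\eqref{eq:fA} proves Eq.~\eqref{eq:sum}, including its convergence as an improper integral.

With parity-even operators, the mode equation is $(\varepsilon A_h')'+\sigma A_h'+(k^2/\mu-hkq)A_h=0$. Set $Z=\sqrt{\varepsilon/\mu}$ and $d\tilde\eta=d\eta/\sqrt{\varepsilon\mu}$. The equation then takes the form~\eqref{eq:mode}, with
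\begin{equation}
\tilde\sigma=\frac1Z\left(\sigma+\frac{dZ}{d\tilde\eta}\right),\qquad
\tilde q=\frac1Z\frac{d\theta}{d\tilde\eta}.
\end{equation}
The proof above did not use the sign of $\sigma$. If $\tilde\sigma$ and $\tilde q$ meet the same integrability conditions, the sum rule therefore holds with $\pi\int d\theta/Z$ on the right.

\section{Sum rules for the occupation numbers}
\label{app:trace}

Let $\sigma=0$ and $\eta\to\infty$. Then $n(\kappa)=\lim|\beta|^2$ gives $n_\pm(k)=n(\pm k)$, and Eq.~\eqref{eq:norm} gives $|\alpha|^2=1+n$ for real $\kappa$. Equations~\eqref{eq:Ric} reduce to
\begin{equation}
r'=2i\kappa r-\frac{iq}{2}(1+r)^2,\qquad
\ln\alpha=\frac i2\int q\,(1+r)\,d\eta.
\end{equation}
At $\kappa=0$ we have $\alpha'=iqf/2=iq/2$, so $\alpha(0)=1+i\Delta\theta/2$. Its real part is positive at all times, so ${\rm Im}\ln\alpha(0)=\arctan(\Delta\theta/2)$. Applying Eq.~\eqref{eq:Cauchy} to $\ln\alpha$ proves Eq.~\eqref{eq:Ta}.

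For the other identities, insert $r=\sum_jr_j\kappa^{-j}$. We find $r_1=q/4$ and
\begin{equation}
r_{j+1}=-\frac i2r_j'+\frac q4\left(2r_j+\sum_{l=1}^{j-1}r_lr_{j-l}\right).
\end{equation}
The next two coefficients are
\begin{equation}
r_2=\frac{q^2-iq'}{8},\qquad
r_3=\frac{5q^3}{64}-\frac{q''}{16}-\frac{3iqq'}{16}.
\end{equation}
Take $\tilde r$ to be the series through $r_4$. By our assumptions on $q$, its residual has $\int|E|=O(|\kappa|^{-4})$, and Eq.~\eqref{eq:Gron} controls the error. Dropping total derivatives,
\begin{equation}\label{eq:asym}
\ln\alpha=\frac i2\left(\Delta\theta+\frac{c_1}{\kappa}+\frac{c_2}{\kappa^2}+\frac{c_3}{\kappa^3}\right)+O(|\kappa|^{-4}),
\end{equation}
where
\begin{equation}
c_1=\frac14\int q^2d\eta,\qquad c_2=\frac18\int q^3d\eta,\qquad
c_3=\frac1{16}\int\left(q'^2+\frac54q^4\right)d\eta.
\end{equation}

Now integrate $\kappa^{j-1}\ln\alpha$ around a large half-disk, for $j=1,2,3$. On the arc, the term with $c_j$ contributes $-\pi c_j/2$. The other explicit terms in Eq.~\eqref{eq:asym} give purely imaginary contributions, and the remainder vanishes in the limit. Twice the real part is
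\begin{equation}
\int_{-\infty}^\infty d\kappa\,\kappa^{j-1}\ln[1+n(\kappa)]=\pi c_j,
\end{equation}
which proves Eqs.~\eqref{eq:Tb}--\eqref{eq:Td}.

Since $\tilde r$ vanishes as $\eta\to\infty$, Eq.~\eqref{eq:Gron} also gives $n=O(k^{-8})$, uniformly on bounded ranges of the coupling. Hence $\N$ is finite and depends continuously on the coupling.

\section{Proofs of the bounds}
\label{app:bounds}

\emph{Single modes.} We use a norm estimate in the spirit of Ref.~\cite{Visser}. Replace $h$ by a continuous parameter $\lambda\in[-1,1]$. The vector $X=(A,A'/k)^T$ obeys $X'=KX$, with
\begin{equation}
K=\begin{pmatrix}0&k\\-k+\lambda q&-\sigma\end{pmatrix},\qquad
\frac{K+K^T}{2}=\begin{pmatrix}0&\lambda q/2\\ \lambda q/2&-\sigma\end{pmatrix}.
\end{equation}
For $\sigma\ge0$, the largest eigenvalue of the symmetric part is at most $|\lambda q|/2$. The real propagator therefore satisfies
\begin{equation}\label{eq:U}
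\|U(\eta,\eta_i)\|\le\exp\left(\frac{|\lambda|}{2}\int_{\eta_i}^\eta|q|\,d\eta_1\right).
\end{equation}
The initial vector is $(1,-i)^T/\sqrt{2k}$ up to a phase. As $\eta_i\to-\infty$, we thus have $2k|A|^2=U_{11}^2+U_{12}^2\le e^{|\lambda|V}$.

Next, $\partial_\lambda U=\int U(\eta,\eta_1)\,(\partial_\lambda K)\,U(\eta_1,\eta_i)\,d\eta_1$, with $\|\partial_\lambda K\|=|q|$. This gives $\|\partial_\lambda U\|\le Ve^{|\lambda|V/2}$, and so $|\partial_\lambda(U_{11}^2+U_{12}^2)|\le2Ve^{|\lambda|V}$. Integrating from $\lambda=-1$ to $1$ gives $4(e^V-1)$, which completes the proof of Eq.~\eqref{eq:point}.

If $\sigma=0$ and $q=2k$ on an interval, then $K$ is symmetric there for $\lambda=1$, and Eq.~\eqref{eq:U} is an equality. Later free evolution rotates the stretched direction onto the $A$ axis. Smooth approximations to this history bring $2k|A_+|^2$ arbitrarily close to $e^V$.

For $\sigma=0$ we have $\det U=1$, so the singular values of $U$ are reciprocal and lie between $e^{-V/2}$ and $e^{V/2}$. This gives $2k|A_h|^2\ge e^{-V}$ and Eq.~\eqref{eq:frac}. At late times, $2+4n={\rm tr}\,U^TU\le2\cosh V$, that is,
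\begin{equation}\label{eq:nmax}
n\le\sinh^2(V/2).
\end{equation}

\emph{Upper bound on $\N$.} The function $n/\ln(1+n)$ is increasing. By Eq.~\eqref{eq:nmax}, $n_\pm\le\ell_\pm\sinh^2(V/2)/[2\ln\cosh(V/2)]$. Using $|n_+-n_-|\le n_++n_-$ and Eq.~\eqref{eq:Td} proves Eq.~\eqref{eq:upper}.

\emph{Lower bound on $\N$.} Exchanging the helicities if necessary, take $q\ge0$. The idea is that modes which are never tachyonic can carry only a limited part of the sum rule~\eqref{eq:Tb}.

For $\kappa$ outside $[0,q_m]$, the squared frequency $\omega^2=\kappa^2-\kappa q$ is always positive. In the variables $(\sqrt\omega A,A'/\sqrt\omega)$, the symmetric part of the generator has eigenvalues $\pm\omega'/2\omega$. The argument leading to Eq.~\eqref{eq:nmax} then gives Visser's bound $n\le\sinh^2(\frac12\int|\omega'/\omega|\,d\eta)$~\cite{Visser}. For a single exit, $\int|\omega'/\omega|\,d\eta=|\ln(1-q_m/\kappa)|$, so
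\begin{equation}\label{eq:stable}
n(\kappa)\le\frac{q_m^2}{4\kappa(\kappa-q_m)},\qquad\kappa\notin[0,q_m].
\end{equation}
Each of the half-lines $\kappa<0$ and $\kappa>q_m$ therefore contributes to Eq.~\eqref{eq:Tb} at most
\begin{equation}
q_m\int_0^\infty dx\,\ln\frac{(x+1/2)^2}{x(x+1)}=q_m\ln2.
\end{equation}
The remaining band must supply the rest:
\begin{equation}
\frac1{q_m}\int_0^{q_m}dk\,\ell_+\ge\frac{\pi P}{4}-\ln4.
\end{equation}
The mean of $\ln k^2$ over this band is $\ln q_m^2-2$. Jensen's inequality, applied to $k^2(1+n_+)=\exp(\ln k^2+\ell_+)$, gives
\begin{equation}\label{eq:plus}
\int_0^{q_m}dk\,k^2n_+\ge q_m^3\left[\frac14e^{\pi P/4-2}-\frac13\right].
\end{equation}
For the other helicity, we use $n_-\le\ell_-+n_-^2/2$ together with Eqs.~\eqref{eq:Td} and~\eqref{eq:stable}:
\begin{equation}\label{eq:minus}
\int_0^\infty dk\,k^2n_-\le2\pi^2Q+\frac{q_m^4}{32}\int_0^\infty\frac{dk}{(k+q_m)^2}=2\pi^2Q+\frac{q_m^3}{32}.
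\end{equation}
Subtracting Eq.~\eqref{eq:minus} from Eq.~\eqref{eq:plus} proves Eq.~\eqref{eq:lower}.

\section{Explicit backgrounds and checks}
\label{app:examples}

\emph{Smooth exit.} For Eq.~\eqref{eq:bg}, $a'=H_Ia^2/(1+a^2)$ and $H_I\eta=a-1/a$. Thus
\begin{equation}
|q|=\frac{6VH_Ia^3}{(1+a^2)^5}.
\end{equation}
This falls as $|\eta|^{-3}$ in the past and as $\eta^{-7}$ in the future, and its derivatives fall faster. Its only maximum is at $a^2=3/7$, where $q_m=6(3/7)^{3/2}(7/10)^5VH_I$. Using $\int_0^\infty a^{2x-1}(1+a^2)^{-x-y}da=\frac12B(x,y)$, we get
\begin{align}
\int q^2d\eta&=18\,B(\tfrac52,\tfrac{13}2)\,V^2H_I=0.17085\,V^2H_I,\\
\int q^4d\eta&=648\,B(\tfrac{11}2,\tfrac{27}2)\,V^4H_I^3=0.009062\,V^4H_I^3,\\
\int q'^2d\eta&=18\left[9B(\tfrac72,\tfrac{19}2)-42B(\tfrac92,\tfrac{17}2)+49B(\tfrac{11}2,\tfrac{15}2)\right]V^2H_I^3=0.05679\,V^2H_I^3.
\end{align}
These lead to Eq.~\eqref{eq:values}.

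\emph{Oscillating inflaton.} To leading order in $H/m$, we have $w=-\cos2mt$ and $H\propto a^{-3/2}$. The oscillating part of $\theta$ is then $(6H^2/M^2)\cos2mt$. Averaging over a period gives the estimates
\begin{equation}
\delta V\simeq\frac{24m}{\pi M^2}\int H^2dt=\frac{16mH_e}{\pi M^2},\qquad
\delta Q\simeq\frac{9m^4}{\pi M^4}\int a^3H^4dt=\frac6\pi\frac{m^4}{M^4}(a_eH_e)^3.
\end{equation}

\emph{Checks of Eq.~\eqref{eq:sum}.} For $\sigma=0$ and to first order in $q$,
\begin{equation}
\ln\left|\frac{A_+}{A_-}\right|^2=2\int_{-\infty}^\eta q(\eta_1)\sin[2k(\eta-\eta_1)]\,d\eta_1.
\end{equation}
Integration over $dk/k$ gives $\pi\Delta\theta$. For $q=2\xi aH$ with constant $\xi$ in de Sitter space, the known super-horizon modes have $|A_+/A_-|^2=e^{2\pi\xi}$~\cite{AnberSorbo,Durrer}. Each e-folding then adds $2\pi\xi$ to both sides of Eq.~\eqref{eq:sum}, for any $\xi$.

\emph{Checks of Eqs.~\eqref{eq:trace}.} The profile $q=(\Delta\theta/2\tau)\,{\rm sech}^2(\eta/\tau)$ is exactly solvable~\cite{Shtanov}, with
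\begin{equation}
n_\pm=\frac{\cos^2\left(\frac\pi2\sqrt{1\mp2k\tau\Delta\theta}\right)}{\sinh^2(\pi k\tau)}.
\end{equation}
At leading order, $n_+-n_-=\pi^2(k\tau\Delta\theta)^3/[2\sinh^2(\pi k\tau)]$. The left-hand sides of Eqs.~\eqref{eq:Ta} and~\eqref{eq:Tc} are then $\pi(\Delta\theta)^3/12$ and $\pi(\Delta\theta)^3/60\tau^2$, in agreement with the right-hand sides. At the same order,
\begin{equation}
\N=\frac{15\,\zeta(5)}{8\pi^6}\left(\frac{\Delta\theta}{\tau}\right)^3,
\end{equation}
which displays the $M^{-6}$ behavior at weak coupling.

\end{document}
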